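\documentclass[11pt,amsmath,amssymb,nofootinbib]{revtex4}
\numberwithin{equation}{section}

\begin{document}

\title{Chiral Inert Extension of the Zee-Babu Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Zee-Babu type model with dark matter in which the decay of the
doubly-charged scalar boson into same-sign leptons plus missing momentum is
protected by a symmetry and fixed by the neutrino mass matrix. The fields are
those of the inert extension of Okada, Toma and Yagyu, where the direct coupling
of this boson to ordinary leptons had to be dropped by hand. We prove that no
exact symmetry can remove that coupling while keeping the two-loop neutrino mass
and the splitting of the inert scalars. A softly broken chiral $Z_4$ removes it
without any new field. When the vector-like leptons are heavier than the boson,
the four-body leptonic rates are proportional to $|(m_\nu)_{ij}|^2$ for arbitrary
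complex Yukawa matrices. This holds exactly at leading order for degenerate
vector-like leptons, and we bound the deviation for any other spectrum. We also
obtain the residual dilepton peak and a sum rule for the widths in which the
Yukawa couplings cancel. The signal can dominate for a 650 GeV boson with
multi-TeV vector-like leptons, in agreement with present neutrino, $\mu\to e\gamma$
and muon $g-2$ data. The current cosmological mass bound then implies a $\mu\tau$
fraction of at least 28\%, compared with 0.1\% in the original proposal.
\end{abstract}
\maketitle

\section{Introduction}

The Higgs boson has so far behaved at the Large Hadron Collider (LHC) as the
standard model (SM) predicts. Neutrino masses and dark matter (DM) nevertheless
call for new particles. If neutrino masses are a loop effect, these particles can
be light enough to be produced. The Zee model~\cite{Zee} and the Zee-Babu
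model~\cite{ZB} are the early examples at one and two loops. DM was placed inside
the loop in Refs.~\cite{KNT,Ma06}. The two-loop possibilities are classified in
Ref.~\cite{class}, and recent constructions with vector-like leptons include
Refs.~\cite{recent}.

Okada, Toma and Yagyu (OTY)~\cite{OTY} gave the Zee-Babu model a DM candidate by
adding an inert doublet $\eta$ and vector-like leptons $E$. Their doubly-charged
scalar $\kappa^{\pm\pm}$ decays into same-sign leptons of the same flavour plus
missing momentum. This prediction has three limitations.
\begin{enumerate}
\item The allowed coupling of $\kappa^{\pm\pm}$ to SM leptons is set to zero. OTY
note that a $U(1)$ forbidding it also forbids the quartic coupling $\lambda_5$,
which is needed to evade direct detection of DM.
\item The flavour pattern assumes a unit Yukawa matrix, equal left- and
right-handed couplings of $\kappa^{\pm\pm}$, no CP phases, and
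$\sum m_\nu=0.36$~eV. In $\Lambda$CDM the limit is now 0.064~eV~\cite{DESI}.
\item The $E$ are produced on shell and have masses near 315~GeV, chosen to
explain the muon $g-2$. That discrepancy disappears with the lattice-based SM
prediction~\cite{WP}. Moreover, LHC limits reach about 800~GeV for singlet leptons
that always decay to $e$ or $\mu$ plus light DM~\cite{Kawamura}, although they are
weaker when half of the decays give neutrinos, as they do here.
\end{enumerate}

In this paper we remove all three limitations with the same fields and fewer
couplings. We determine what kind of symmetry can forbid the direct coupling and
give one that does. We then show that the signal survives when the $E$ are heavy,
and that it then measures the neutrino mass matrix with no assumption on the
Yukawa matrices.

The closest earlier work, apart from Ref.~\cite{OTY}, is the radiative type II
seesaw~\cite{Ma15,Fraser,Guo}. There Ma observed that a Yukawa coupling which is
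to be generated by loops must be forbidden by a \emph{softly broken} symmetry,
and we borrow this idea. Ref.~\cite{Fraser} mentions decays through virtual heavy
leptons without computing them, and Ref.~\cite{Guo} finds that $W^+W^+$ dominates
below the heavy-lepton threshold in that model. Rates proportional to
$|(m_\nu)_{ij}|^2$ are familiar from the \emph{two-body} decays in the Higgs
triplet model (HTM)~\cite{HTM}, and a related correspondence holds in
Ref.~\cite{ChenGeng}. To our knowledge the relation has not been derived for a
final state containing DM, and the error bound and sum rule below are also new.

Sec.~II defines the model and proves the statement about symmetries. Sec.~III
treats the neutrino mass, the muon $g-2$ and lepton flavour violation (LFV).
The decays of $\kappa^{\pm\pm}$ are derived in Sec.~IV, and Sec.~V concludes.

\section{The Model}

\begin{table}[t]
\begin{tabular}{c||c|c|c|c||c|c|c|c}\hline\hline
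&\multicolumn{4}{c||}{Leptons}&\multicolumn{4}{c}{Scalars}\\\hline
&~$L_i$~&~$e^c_i$~&~$E_a$~&~$E^c_a$~&~$\Phi$~&~$\eta$~&~$\chi^+$~&~$\kappa^{++}$~\\\hline
$SU(2)_L$&2&1&1&1&2&2&1&1\\
$U(1)_Y$&$-1/2$&$1$&$-1$&$1$&$1/2$&$1/2$&$1$&$2$\\
$Z_2$ (exact)&$+$&$+$&$-$&$-$&$+$&$-$&$-$&$+$\\
$Z_4$ (softly broken)&$1$&$1$&$i$&$1$&$1$&$1$&$1$&$-1$\\\hline\hline
\end{tabular}
\caption{Fields and charges. All fermions are left-handed Weyl fields, and
$i,a=1,2,3$. The last row is the only addition to Ref.~\cite{OTY}.}
\label{tab:fields}
\end{table}

\subsection{Lagrangian}

The fields are listed in Table~\ref{tab:fields}, and we write
$\kappa=\kappa^{++}$. Before $Z_4$ is imposed, the most general renormalizable
lepton couplings and scalar potential are
\begin{align}
-\mathcal L_Y={}&(y_e)_{ij}(\Phi^\dagger L_i)e^c_j+Y_{ia}(\eta^\dagger L_i)E^c_a
+M_{ab}E_aE^c_b+\tfrac12 g_{ab}\,\kappa E_aE_b\nonumber\\
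&+\tfrac12 g'_{ab}\,\kappa^*E^c_aE^c_b+\tfrac12 h_{ij}\,\kappa^*e^c_ie^c_j+{\rm h.c.},
\label{LY}\\
\mathcal V={}&\mathcal V_0+\big[\lambda_5(\Phi^\dagger\eta)^2
+\mu\,(\Phi\!\cdot\!\eta)\chi^-+\mu_\kappa\,\kappa\chi^-\chi^-
+\xi\,(\Phi\!\cdot\!\eta)\chi^+\kappa^*+{\rm h.c.}\big].
\end{align}
Here $\Phi\!\cdot\!\eta=\Phi^Ti\sigma_2\eta$, and $\mathcal V_0$ collects the terms
that are invariant under rephasing each scalar separately. In the notation of
OTY, $Y=y_\eta^*$, $g=2y_L$ and $g'=2y_R^*$. The coupling $\xi$ is known from the
cocktail model~\cite{cocktail} and was not included by OTY.

We take $y_e$ and $M$ diagonal and positive, with $M_1\le M_2\le M_3$. The
neutral inert scalars are defined by $\eta^0=(\eta_R+i\eta_I)/\sqrt2$, and
\begin{equation}
\Delta m_\eta^2\equiv m_R^2-m_I^2=2\lambda_5v^2>0,\qquad v\simeq246~{\rm GeV}.
\end{equation}
The term $\mu$ mixes the singly-charged scalars:
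$\eta^+=\cos\theta\,H_1^+-\sin\theta\,H_2^+$ and
$\chi^+=\sin\theta\,H_1^++\cos\theta\,H_2^+$. We assume $m_{H_1}<m_{H_2}$.

\subsection{Chiral symmetry}

We first ask which symmetries can forbid $h$. Let $\mathcal G$ be any group,
Abelian or not, that acts linearly and unitarily on the fields and commutes with
the gauge group and $Z_2$. Suppose that $\mathcal G$ preserves the dimension-four
terms, that $\lambda_5\ne0$, and that $h=0$ is the only invariant value of $h$.
Then the following two statements hold.
\begin{itemize}
\item[(a)] $Yg'^*Y^T=0$. In particular, $g'=0$ if $Y$ is invertible.
\item[(b)] If $\mathcal G$ also preserves $M$, the two-loop neutrino mass vanishes.
\end{itemize}

To prove them, let an element of $\mathcal G$ act on $L,e^c,E,E^c$ by matrices
$U_L,U_e,U_E,U_c$, and on $\Phi,\eta,\kappa$ by phases $z_\Phi,z_\eta,z_\kappa$.
Invariance gives
\begin{equation}
U_L^Ty_eU_e=z_\Phi y_e,\quad U_L^TYU_c=z_\eta Y,\quad
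U_E^TgU_E=z_\kappa^*g,\quad U_c^Tg'U_c=z_\kappa g',\quad z_\eta^2=z_\Phi^2 .
\end{equation}
The matrix $A=Y^\dagger y_e$ therefore obeys $AU_e=z_\eta^*z_\Phi U_cA=\pm U_cA$.
If $X$ is symmetric and $U_c^TXU_c=z_\kappa X$ for every group element, then
$h=A^TXA$ satisfies $U_e^ThU_e=z_\kappa h$. It is thus an invariant coupling and
must vanish. Since $y_e$ is invertible,
\begin{equation}
YX^*Y^T=0. \label{nogo}
\end{equation}
The choice $X=g'$ proves (a).

If $M$ is invariant as well, then $MU_c=U_E^*M$. Hence $Mg^*M$ transforms like
$g'$, and $U_c$ commutes with $F_s=(M^2+s)^{-1}$ for all $s\ge0$.
Eq.~(\ref{nogo}) then applies to $X=F_sX_0F_t+F_tX_0F_s$ with $X_0=g'$ or
$X_0=Mg^*M$. The two-loop mass is an integral of exactly these matrices $YX^*Y^T$
over the squared Euclidean loop momenta $s$ and $t$, with flavour-independent
weights. This proves (b).

The proof does not use the scalar trilinear terms, so breaking the symmetry only
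in those terms does not help. It must be broken by the vector-like mass. The
$Z_4$ of Table~\ref{tab:fields},
\begin{equation}
E_a\to iE_a,\qquad \kappa\to-\kappa ,
\end{equation}
is of this kind. We impose it on all dimension-four terms, which gives
\begin{equation}
h=g'=\xi=0 \label{zero}
\end{equation}
and leaves $Y$, $g$ and $\lambda_5$ unrestricted. It is broken only by $M$ and
$\mu_\kappa$, both of dimension three. Soft breaking requires no
symmetry-violating counterterm of dimension four~\cite{Symanzik}. Thus
Eq.~(\ref{zero}) is stable under renormalization to all orders, and the amplitude
for $\kappa\to\ell\ell$ is finite. We compute it in Sec.~IV.

\subsection{Dark matter and oblique parameters}

The DM candidate is $\eta_I$. We shall need only $\theta\lesssim10^{-3}$, and the
singlets $E$ do not mix with SM leptons. In the examples below, $E$ exchange
gives $\eta$-lepton contact interactions of strength
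$YY^\dagger/M^2\lesssim2\times10^{-3}G_F$. For small quartic couplings of $\eta$ to
the charged singlets, the DM and oblique constraints are therefore those of the
inert doublet model, and we do not recompute them. A recent analysis is
Ref.~\cite{IDM}. It discusses the Higgs resonance region and a coannihilation
region with DM mass up to about 70~GeV, as well as soft-lepton searches that
probe splittings below 8~GeV. Our formulae hold for general inert masses.

\section{Neutrino Mass and Muon Anomalous Magnetic Moment}

\subsection{Neutrino mass matrix}

Because of Eq.~(\ref{zero}), a single two-loop diagram remains. Each neutrino
turns into $E$ and $\eta^\pm$, and each $\eta^\pm$ mixes into $\chi^\pm$. The two
$E$ lines meet at $g$, the two $\chi$ lines meet at $\mu_\kappa$, and $\kappa$
connects these vertices. Define
\begin{equation}
u_a(s)=\frac{M_a^2}{M_a^2+s},\qquad
C_{ij}(s,t)=\sum_{a,b}\frac{Y_{ia}g_{ab}Y_{jb}}{M_aM_b}\,u_a(s)u_b(t).
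\label{Cst}
\end{equation}
We write $C_{ij}=C_{ij}(0,0)$, and $\bar C_{ij}$ for the same sum with each term
replaced by its modulus. Also $\|X\|^2=\sum_{ij}|X_{ij}|^2$.

At Euclidean $k^2=s$, the mixed $\eta$-$\chi$ propagator is
$\sin\theta\cos\theta\,\rho(s)/s$, where
\begin{equation}
\rho(s)=\frac{s\,(m_{H_2}^2-m_{H_1}^2)}{(s+m_{H_1}^2)(s+m_{H_2}^2)}
\le\frac{m_{H_2}^2}{s+m_{H_2}^2}. \label{rho}
\end{equation}
The angular average of the $\kappa$ propagator is
\begin{equation}
K(s,t)=\frac{2}{s+t+m_\kappa^2+\sqrt{(s+t+m_\kappa^2)^2-4st}} .
\end{equation}
The square root lies between $|s-t|$ and $s+t+m_\kappa^2$, so
\begin{equation}
\frac{m_\kappa^2}{(s+m_\kappa^2)(t+m_\kappa^2)}\le\frac1{s+t+m_\kappa^2}
\le K\le\frac1{\max(s,t)} . \label{K}
\end{equation}
Each loop supplies $s\,ds/16\pi^2$, and the trilinear vertex is $2\mu_\kappa$.
Up to an overall phase we obtain\footnote{This counting reproduces the usual
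factor 16 of the Zee-Babu formula~\cite{Babu}. It makes Eq.~(\ref{mnu}) four times
the $y_L$ term quoted in Ref.~\cite{OTY}.}
\begin{equation}
(m_\nu)_{ij}=N\int_0^\infty\! ds\,dt\,\rho(s)\rho(t)K(s,t)\,C_{ij}(s,t),\qquad
N=\frac{\mu_\kappa\sin^22\theta}{2(16\pi^2)^2}. \label{mnu}
\end{equation}
The weight is positive, and it is integrable even without the factors $u_a$.
These two properties are the basis of what follows.

Let $J_{ab}=\int ds\,dt\,\rho(s)\rho(t)K\,u_a(s)u_b(t)$, and let $J_\infty$ be its
value for $u_a=u_b=1$. Since $u_a$ increases with $M_a$, Eqs.~(\ref{rho}) and
(\ref{K}) give
\begin{equation}
0<J_{11}\le J_{ab}\le J_{33}\le J_\infty\le
2m_{H_2}^2\int_0^\infty\! dx\,\frac{\ln(1+x)}{x(1+x)}=\frac{\pi^2}{3}m_{H_2}^2 .
\label{Jup}
\end{equation}
To bound the spread of the $J_{ab}$, put $d=1-M_1^2/M_3^2$, so that $0\le d<1$,
and assume $r=M_1^2/m_{H_2}^2-1>0$. We have
\begin{equation}
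u_3(s)-u_1(s)\le\frac{d\,s}{s+M_1^2},\qquad
\int_0^\infty\! dt\,\rho(t)K(s,t)\le\frac{m_{H_2}^2}{s}
\Big[1+\ln\Big(1+\frac{s}{m_{H_2}^2}\Big)\Big].
\end{equation}
The second inequality follows by splitting the integral at $t=s$. Moreover,
$u_3(s)u_3(t)-u_1(s)u_1(t)$ is at most the sum of the two differences $u_3-u_1$.
With $z=1+s/m_{H_2}^2$, this yields
\begin{equation}
J_{33}-J_{11}\le2d\,m_{H_2}^2\,\varphi(r),\qquad
\varphi(r)=\int_1^\infty\! dz\,\frac{1+\ln z}{z(z+r)}
=\frac{\ln(1+r)-{\rm Li}_2(-r)}{r}. \label{spread}
\end{equation}
Every $J_{ab}$ lies within $(J_{33}-J_{11})/2$ of $J\equiv(J_{11}+J_{33})/2$.
Therefore
\begin{equation}
\left|\frac{(m_\nu)_{ij}}{NJ}-C_{ij}\right|\le\epsilon_\nu\bar C_{ij},\qquad
\epsilon_\nu=d\,\varphi(r)\,\frac{m_{H_2}^2}{J_{11}} . \label{epsnu}
\end{equation}
For degenerate $E$ we have $m_\nu=NJ\,C$ exactly. Since $g$ is an arbitrary
symmetric matrix, any neutrino masses, mixing angles and phases can be
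reproduced.

\subsection{Muon anomalous magnetic moment and LFV}

The one-loop dipole operators have the form found in Ref.~\cite{OTY}. For
$m_{R,I}\ll M_a$ they give
\begin{equation}
\Delta a_\mu=\frac{m_\mu^2}{96\pi^2}\sum_a\frac{|Y_{\mu a}|^2}{M_a^2},\qquad
\mathcal B(\mu\to e\gamma)=\frac{3\alpha}{64\pi G_F^2}
\left|\sum_a\frac{Y_{ea}Y_{\mu a}^*}{6M_a^2}\right|^2 .
\end{equation}
For a common mass of 6.5~TeV these become
\begin{equation}
\Delta a_\mu=2.8\times10^{-13}\,(YY^\dagger)_{\mu\mu},\qquad
\mathcal B(\mu\to e\gamma)=1.25\times10^{-11}\,|(YY^\dagger)_{e\mu}|^2 .
\label{dip}
\end{equation}
The first agrees with the present difference between experiment and the SM,
$38(63)\times10^{-11}$~\cite{WP}. The model would not account for a return of the
old discrepancy in this mass range. The limit
$\mathcal B(\mu\to e\gamma)<1.5\times10^{-13}$~\cite{MEG} only requires
$|(YY^\dagger)_{e\mu}|\lesssim0.11$.

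\section{Collider Phenomenology}

We now take $2m_R<m_\kappa<M_1$ and $m_\kappa<m_{H_1}+m_{H_2}$. Each amplitude is
computed at the lowest order at which it appears, and charged-lepton masses are
neglected.

\subsection{Same-sign dilepton plus missing momentum}

The decay $\kappa^{++}\to\ell_i^+\ell_j^+\eta_A\eta_B$, with $AB=RR,II,RI$, proceeds
through two virtual $E$. Only the mass terms of their propagators contribute,
because $g'=0$. Let $q_{iA}$ be the total momentum of $\ell_i$ and $\eta_A$. Then
\begin{equation}
|\mathcal M|^2=m_{\ell\ell}^2\,\Big|\tfrac12C_{ij}(-q_{iA}^2,-q_{jB}^2)
+\tfrac12C_{ij}(-q_{iB}^2,-q_{jA}^2)\Big|^2 . \label{amp}
\end{equation}
This is the same function $C_{ij}(s,t)$ that enters Eq.~(\ref{mnu}), now at
timelike momenta.

In either term of Eq.~(\ref{amp}), the two virtualities are non-negative and
satisfy $q^2+q'^2\le m_\kappa^2$. From Eq.~(\ref{Cst}),
\begin{equation}
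1\ge\frac{u_a(-q^2)}{u_1(-q^2)}\ge1-\frac{d\,q^2}{M_1^2-m_\kappa^2}.
\end{equation}
It follows that, at every point of phase space,
\begin{equation}
\left|\frac{C_{ij}(-q^2,-q'^2)}{u_1(-q^2)u_1(-q'^2)}-C_{ij}\right|
\le\epsilon_\kappa\bar C_{ij},\qquad
\epsilon_\kappa=\frac{d\,m_\kappa^2}{M_1^2-m_\kappa^2}.
\end{equation}
Let $\Gamma_{ij}$ be the rate summed over $AB$. Let $\hat\Gamma$ be the
flavour-independent rate obtained for $i\ne j$ when $C_{ij}(s,t)$ is replaced by
$u_1(s)u_1(t)$. The factors $u_1$ are positive, so the same bound holds for the
sum of the two terms in Eq.~(\ref{amp}). Integrating over phase space and using
Eq.~(\ref{epsnu}), we reach our main result:
\begin{equation}
\left|\sqrt{\frac{(1+\delta_{ij})\Gamma_{ij}}{\hat\Gamma}}
-\frac{|(m_\nu)_{ij}|}{|N|J}\right|\le(\epsilon_\kappa+\epsilon_\nu)\,\bar C_{ij}.
\label{main}
\end{equation}
No condition has been placed on $Y$ or $g$. The error vanishes for degenerate $E$
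of any mass above $m_\kappa$. It also vanishes, as
$(\ln^2M_1)/M_1^2$ relative to $\bar C_{ij}$, for heavy $E$ with arbitrary mass
ratios. In either case the flavour fractions are
\begin{equation}
B_{ij}\equiv\frac{\Gamma_{ij}}{\Gamma_0}
=(2-\delta_{ij})\frac{|(m_\nu)_{ij}|^2}{m_1^2+m_2^2+m_3^2},\qquad
\Gamma_0=\sum_{i\le j}\Gamma_{ij}. \label{Bij}
\end{equation}

To illustrate the size of the error, take $m_{H_1}\to0$ and $m_{H_2}=m_\kappa$. The
middle bound in Eq.~(\ref{K}) gives $J_\infty\ge\pi^2m_\kappa^2/6$.
Eq.~(\ref{spread}) with $M_3\to\infty$ gives
$J_{11}\ge J_\infty-2\varphi m_\kappa^2$. Since $\varphi(99)=0.170$ and
$\varphi(399)=0.064$, we find $\epsilon_\kappa+\epsilon_\nu<0.15\,d$ for
$M_1=10m_\kappa$, and $\epsilon_\kappa+\epsilon_\nu<0.05\,d$ for $M_1=20m_\kappa$.
An entry that is small through a cancellation, $|C_{ij}|\ll\bar C_{ij}$, has a
correspondingly larger relative error.

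For the absolute rate we use the contact limit $u_a=1$. Put
$x=m_{\ell\ell}^2/m_\kappa^2$ and $y=m_{\eta\eta}^2/m_\kappa^2$, and let $\lambda$ be
the K\"all\'en function. Factorizing phase space into the two pairs gives
\begin{equation}
\Gamma_{ij}=\frac{|C_{ij}|^2m_\kappa^5}{4096\pi^5(1+\delta_{ij})}
\sum_{AB}\frac1{1+\delta_{AB}}\int dx\,dy\;x\,\lambda^{1/2}(1,x,y)\,\beta_{AB}(y),
\end{equation}
where $\beta_{AB}=\lambda^{1/2}(1,m_A^2/ym_\kappa^2,m_B^2/ym_\kappa^2)$. The
substitution $x=1+y-2\sqrt y\cosh\tau$ does the $x$ integral, and
\begin{align}
\Gamma_{ij}&=\frac{|C_{ij}|^2m_\kappa^5\,P}{147456\,\pi^5(1+\delta_{ij})},\qquad
P=\tfrac14(P_{RR}+P_{II}+2P_{RI}),\label{G4}\\
P_{AB}&=12\int_{(m_A+m_B)^2/m_\kappa^2}^1\!dy\,\beta_{AB}(y)
\big[1+9y-9y^2-y^3+6y(1+y)\ln y\big].
\end{align}
For massless scalars $P=1$. With $y_0=4m_R^2/m_\kappa^2$ we have
$\beta_{AB}\ge1-y_0/y$ for $y\ge y_0$, and hence
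\begin{equation}
P\ge1+28y_0-28y_0^3-y_0^4+12y_0(1+3y_0+y_0^2)\ln y_0 . \label{Plow}
\end{equation}
For degenerate $E$ of finite mass, Eq.~(\ref{G4}) is a lower bound, because
$u(-q^2)\ge1$.

The contact operator $\frac12C_{ij}\kappa(\eta^\dagger L_i)(\eta^\dagger L_j)$ also
gives the final states $\ell^+\bar\nu H_1^+\eta_A$ and $\bar\nu\bar\nu H_1^+H_1^+$.
For small $\theta$, each has the flavour-summed rate $\Gamma_0$ with the
appropriate masses inserted in $P$. If $m_{H_1}\ge m_R$, the dilepton mode thus
makes up at least one third of these four-body decays.

\subsection{Competing decay modes}

Joining the two neutral scalar lines with
$\langle\eta^{0*}\eta^{0*}\rangle=\frac12(\langle\eta_R\eta_R\rangle-\langle\eta_I\eta_I\rangle)$
generates a coupling $\frac12f_{ij}\kappa\ell_i\ell_j$ to left-handed leptons. The
coupling to right-handed leptons needs two further factors of $y_e$. The
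triangle diagram is finite and gives
\begin{equation}
f_{ij}=-\frac{\Delta m_\eta^2}{32\pi^2}\sum_{a,b}\frac{Y_{ia}g_{ab}Y_{jb}}{M_aM_b}\Lambda_{ab},
\qquad
\Lambda_{ab}=M_a^2M_b^2\int\! dx\,dy\,dz\,\frac{z\,\delta(1-x-y-z)}{D_RD_I},
\end{equation}
where $D_A=xM_a^2+yM_b^2+zm_A^2-xy\,m_\kappa^2$.

From here on we take a common mass $M\gg m_\kappa$. Then
$\Lambda\simeq\ln(M^2/m_I^2)-2$ for $m_R\simeq m_I$. The two-body width is
$|f_{ij}|^2m_\kappa/[16\pi(1+\delta_{ij})]$. Dividing by Eq.~(\ref{G4}), we get
\begin{equation}
\frac{\Gamma(\kappa^{++}\to\ell_i^+\ell_j^+)}{\Gamma_{ij}}
=\frac{9\Lambda^2}{P}\left(\frac{m_R^2-m_I^2}{m_\kappa^2}\right)^2 . \label{peak}
\end{equation}
The dilepton peak, which had to be assumed absent in Ref.~\cite{OTY}, is
therefore fixed by masses alone. The continuum dominates whenever
$3\Lambda\,\Delta m_\eta^2<m_\kappa^2\sqrt P$.

The other two-body mode comes from $\mu_\kappa$. When it is open,
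\begin{equation}
\Gamma_H\equiv\Gamma(\kappa^{++}\to H_1^+H_1^+)
=\frac{\mu_\kappa^2\sin^4\theta}{8\pi m_\kappa}\,\beta,\qquad
\beta=\sqrt{1-4m_{H_1}^2/m_\kappa^2}.
\end{equation}
The relation $m_\nu=NJC$ reads
$\mu_\kappa\sin^2\theta\,C_{ij}=128\pi^4(m_\nu)_{ij}/(J\cos^2\theta)$. Combining it
with Eq.~(\ref{G4}) gives the sum rule
\begin{equation}
\Gamma_{ij}\,\Gamma_H=\frac{\pi^2\beta P}{72\cos^4\theta}\,
\frac{m_\kappa^4}{J^2}\,\frac{|(m_\nu)_{ij}|^2}{1+\delta_{ij}} . \label{sumrule}
\end{equation}
The couplings $Y$, $g$ and $\mu_\kappa$ have all dropped out. The total width obeys
$\Gamma_\kappa\ge2\sqrt{\Gamma_0\Gamma_H}$. With Eq.~(\ref{Jup}) and
$\|m_\nu\|\gtrsim0.05$~eV, this gives
\begin{equation}
\Gamma_\kappa\ge\frac{\sqrt{\beta P}}{2\pi}\frac{m_\kappa^2}{m_{H_2}^2}\|m_\nu\|,\qquad
c\tau_\kappa\lesssim\frac{25~\mu{\rm m}}{\sqrt{\beta P}}\,\frac{m_{H_2}^2}{m_\kappa^2}.
\end{equation}
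For $m_{H_2}\sim m_\kappa$ and away from thresholds, the decay is thus prompt for
every choice of couplings that reproduces the neutrino masses.

We have not computed the multi-body companions of these two modes, such as
$\ell^+\bar\nu W^+$ and $H_1^+W^+\eta_A$. They carry the same small factors, $|f|^2$
and $\mu_\kappa^2\theta^4$ respectively, and we estimate them to be at most
comparable to the two-body rates for $m_\kappa\lesssim1$~TeV. They do not affect
Eqs.~(\ref{main}), (\ref{peak}) and (\ref{sumrule}), and they only shorten the
lifetime.

\subsection{Predictions from present data}

We use rounded oscillation parameters~\cite{NuFit}:
$\Delta m_{21}^2=7.5\times10^{-5}$~eV$^2$, $\sin^2\theta_{12}=0.31$,
$\sin^2\theta_{13}=0.022$ and $0.43\le\sin^2\theta_{23}\le0.60$. We take
$\Delta m_{31}^2=2.51\times10^{-3}$~eV$^2$ for normal ordering and
$\Delta m_{32}^2=-2.49\times10^{-3}$~eV$^2$ for inverted ordering. The mixing matrix
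$U$ is defined by $U^Tm_\nu U=\hat m={\rm diag}(m_1,m_2,m_3)$.

Since Eq.~(\ref{Bij}) has the same form as in the HTM, the flavour analyses of
Refs.~\cite{HTM} can be applied to the missing-momentum channel. Two consequences
hold for all CP phases. First, for normal ordering the limit
$\sum m_\nu<0.064$~eV means $m_1<4.3$~meV. Let
$p=|U_{\mu3}U_{\tau3}|^2\ge0.2295$. The Cauchy-Schwarz inequality and unitarity give
\begin{equation}
B_{\mu\tau}\ge\frac{2\big(m_3\sqrt p-m_2\sqrt{p+\sin^2\theta_{13}}\big)^2}
{m_1^2+m_2^2+m_3^2}\ge0.28 .
\end{equation}
The middle expression is smallest at the largest $m_1$ and the smallest $p$. The
corresponding value in Ref.~\cite{OTY} is 0.1\%.

Second, the fraction of electrons among the two leptons is
\begin{equation}
n_e=B_{ee}+\tfrac12(B_{e\mu}+B_{e\tau})=\frac{\sum_k|U_{ek}|^2m_k^2}{\sum_km_k^2}.
\end{equation}
It lies between 0.030 and 0.037 under the same conditions. With the weaker limit
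$\sum m_\nu<0.12$~eV~\cite{Planck}, it is below 0.19 for normal ordering and
between 0.46 and 0.49 for inverted ordering. The $W^+W^+$ mode of the HTM also
gives dileptons with missing momentum, but it has $n_e=1/3$. The Zee-Babu model
and the leptonic mode of the HTM give a peak. The present model can therefore be
distinguished from all three for either ordering.

It remains to show that the four-body decay can dominate. Take normal ordering
with $m_1=0$, and
\begin{gather}
m_\kappa=m_{H_2}=\mu_\kappa=650~{\rm GeV},\qquad M=6.5~{\rm TeV},\qquad
\|YgY^T\|=0.6,\nonumber\\
63\le m_I\le71,\qquad m_R-m_I\le8,\qquad m_R\le m_{H_1}\le130\quad\text{(in GeV)}.
\end{gather}
Two very different Yukawa structures realize this point and give the same decays:
\begin{equation}
{\rm (I)}\ \ Y={\bf1},\ \ g=0.6\,\frac{m_\nu}{\|m_\nu\|};\qquad
{\rm (II)}\ \ g=1.5\times{\bf1},\ \
Y=U^*\Big(\frac{0.4\,\hat m}{\|m_\nu\|}\Big)^{1/2}.
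\end{equation}
Case (I) has no one-loop dipole LFV. In case (II), which is of the Casas-Ibarra
form~\cite{CI}, $|(YY^\dagger)_{e\mu}|<0.08$. Eq.~(\ref{dip}) then gives
$\mathcal B(\mu\to e\gamma)\lesssim8\times10^{-14}$.

Eq.~(\ref{Plow}) with $y_0\le0.0591$ gives $P\ge0.28$. For $J$ we use the first
bound in Eq.~(\ref{K}), together with
$\frac{s}{s+m_{H_1}^2}u(s)\ge1-\frac{m_{H_1}^2}{s+m_{H_1}^2}-\frac{s}{s+M^2}$.
With $x_1=m_{H_1}^2/m_\kappa^2\le0.04$, this gives
\begin{equation}
\frac{J}{m_\kappa^2}\ge(1-x_1)^2\big[1-\omega(x_1)-\omega(m_\kappa^2/M^2)\big]^2\ge0.68,
\qquad \omega(x)=\frac{-x\ln x}{(1-x)^2}-\frac{x}{1-x}.
\end{equation}
The neutrino mass scale is then reproduced for a value of $\sin2\theta$ between
$4\times10^{-4}$ and $10^{-3}$. Using $\Lambda<7.4$ and
$\Delta m_\eta^2\le1200~{\rm GeV}^2$, we find throughout the stated range
\begin{equation}
\Gamma_0\ge0.07~{\rm eV},\qquad \frac{\Gamma_H}{\Gamma_0}\le0.021,\qquad
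\frac{\Gamma(\kappa\to\ell\ell)}{\Gamma_0}\le0.015 .
\end{equation}

The ATLAS limit of 900~GeV on the Zee-Babu scalar~\cite{ATLAS} assumes purely
two-body leptonic decays, so it does not apply directly. The pair production
cross section at 14~TeV is 0.202~fb for this mass~\cite{OTY}. With 3~ab$^{-1}$,
about 400 decays into same-sign leptons plus inert scalars are thus expected
before cuts, including $\tau$ leptons. We have not recast the multilepton
searches or estimated efficiencies, so we make no claim about the discovery
reach. We also note that keeping the scalars light requires a cancellation
against one-loop corrections of order $Y^2M^2/8\pi^2$ and $g^2M^2/8\pi^2$ to their
squared masses.

\section{Conclusions}

We have given a version of the inert Zee-Babu model in which the
missing-momentum signal of $\kappa^{\pm\pm}$ follows from the Lagrangian, with no
allowed coupling omitted. Any linearly acting symmetry that forbids the direct
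dilepton coupling, while keeping $\lambda_5$ and the two-loop mass, must be broken
by the vector-like lepton mass. A softly broken $Z_4$ is sufficient.

For $m_\kappa<M_1$, one function of two virtualities controls both the neutrino
mass and the leptonic decay. The flavour fractions are then given by
$|(m_\nu)_{ij}|^2$ for arbitrary Yukawa matrices, with the error bounded in
Eq.~(\ref{main}). For degenerate heavy leptons, the size of the dilepton peak and
the product of the leptonic and scalar widths are also independent of the Yukawa
couplings. The signal needs neither light vector-like leptons nor
quasi-degenerate neutrinos. With present data it should contain many $\mu\tau$
pairs and few electrons.

\begin{thebibliography}{99}
\bibitem{Zee} A.~Zee, Phys.\ Lett.\ B {\bf 93}, 389 (1980).
\bibitem{ZB} A.~Zee, Nucl.\ Phys.\ B {\bf 264}, 99 (1986);
K.~S.~Babu, Phys.\ Lett.\ B {\bf 203}, 132 (1988).
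\bibitem{KNT} L.~M.~Krauss, S.~Nasri and M.~Trodden, Phys.\ Rev.\ D {\bf 67}, 085002 (2003).
\bibitem{Ma06} E.~Ma, Phys.\ Rev.\ D {\bf 73}, 077301 (2006).
\bibitem{class} D.~Aristizabal Sierra, A.~Degee, L.~Dorame and M.~Hirsch, arXiv:1411.7038.
\bibitem{recent} M.~A.~Loualidi, S.~Nasri and M.~A.~Rivera, arXiv:2511.16762;
H.~Okada and Y.~Shigekami, arXiv:2601.15749.
\bibitem{OTY} H.~Okada, T.~Toma and K.~Yagyu, arXiv:1408.0961.
\bibitem{DESI} DESI Collaboration, arXiv:2503.14744.
\bibitem{WP} R.~Aliberti {\it et al.}, arXiv:2505.21476;
Muon $g-2$ Collaboration, arXiv:2606.17323.
\bibitem{Kawamura} J.~Kawamura, arXiv:2608.29051, and references therein.
\bibitem{Ma15} E.~Ma, Phys.\ Rev.\ Lett.\ {\bf 115}, 011801 (2015).
\bibitem{Fraser} S.~Fraser, C.~Kownacki, E.~Ma and O.~Popov, arXiv:1511.06375.
\bibitem{Guo} S.-Y.~Guo, Z.-L.~Han and Y.~Liao, arXiv:1609.01018.
\bibitem{HTM} E.~J.~Chun, K.~Y.~Lee and S.~C.~Park, hep-ph/0304069;
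J.~Garayoa and T.~Schwetz, arXiv:0712.1453;
M.~Kadastik, M.~Raidal and L.~Rebane, arXiv:0712.3912;
A.~G.~Akeroyd, M.~Aoki and H.~Sugiyama, arXiv:0712.4019.
\bibitem{ChenGeng} C.-S.~Chen and C.~Q.~Geng, arXiv:1005.2817.
\bibitem{cocktail} M.~Gustafsson, J.~M.~No and M.~A.~Rivera,
Phys.\ Rev.\ Lett.\ {\bf 110}, 211802 (2013).
\bibitem{Symanzik} K.~Symanzik, Commun.\ Math.\ Phys.\ {\bf 16}, 48 (1970).
\bibitem{IDM} J.~Lahiri, T.~Robens and K.~Rolbiecki, arXiv:2511.23133.
\bibitem{Babu} M.~Nebot, J.~F.~Oliver, D.~Palao and A.~Santamaria, arXiv:0711.0483.
\bibitem{MEG} MEG II Collaboration, arXiv:2504.15711.
\bibitem{NuFit} I.~Esteban {\it et al.}, JHEP {\bf 12}, 216 (2024) [arXiv:2410.05380].
\bibitem{Planck} Planck Collaboration, arXiv:1807.06209.
\bibitem{CI} J.~A.~Casas and A.~Ibarra, Nucl.\ Phys.\ B {\bf 618}, 171 (2001).
\bibitem{ATLAS} ATLAS Collaboration, Eur.\ Phys.\ J.\ C {\bf 83}, 605 (2023).
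\end{thebibliography}
\end{document}
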